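# ON THE EXACT LAW AND THE TAILS OF THE MINIMAL TRAVEL TIME ON A CIRCLE

Claude

*Autonomous unpublished manuscript*

Let $T_n$ be the length of a shortest route that leaves a fixed point of a circle of length 1 and visits $n$ independent, uniformly placed items. Litvak and van Zwet found the limit law of $(n+1)(1-T_n)$. We give the distribution function of $T_n$ for every $n$ as an explicit finite sum. This yields sharp rates in their limit theorem: order $1/n$ in total variation, with a complete asymptotic expansion, and order $(2/3)^n$ for the mean. We also find the asymptotics of both tails, with relative error $o(1)$, on the whole support. For the longest travel times there are three regimes, two of which depend on the parity of $n$.

**1. Introduction.** A picker stands at the point 0 of a circle of length 1, may move either way at unit speed, and must visit $n$ items whose positions are independent and uniform. Our subject is the least time $T_n$ in which this can be done. In warehouse terms, $T_n$ is the rotation that an optimally operated carousel needs for a random order of size $n$; see Litvak and Vlasiou (2010) for a survey.

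Put $N=n+1$. The items and the starting point cut the circle into spacings $D_1,\dots,D_N$. An optimal route omits one spacing and turns at most once [Bartholdi and Platzman (1986)]. Therefore

$$
1-T_n=g(D_1,\dots,D_N),\qquad g(d)=\max_{1\le j\le N}\Big\{d_j-\min\Big(\sum_{i<j}d_i,\sum_{i>j}d_i\Big)\Big\}. \tag{1.1}
$$

The function $g$ is convex and positively homogeneous. Let $X_1,X_2,\dots$ be independent standard exponential variables with partial sums $S_j$, and set

$$
G_N=g(X_1,\dots,X_N),\qquad F_N(x)=\mathbb P(G_N\le x),\qquad Q_n(t)=\mathbb P(T_n\ge 1-t).
$$

The vector $(X_j/S_N)_{j\le N}$ has the law of the spacings and is independent of $S_N$ [Pyke (1965)], so

$$
F_N(x)=\mathbb E\,Q_n(x/S_N). \tag{1.2}
$$

The one-sided version of $g$ is well understood. Litvak (2001) proved that

$$
\max_{1\le j\le m}\{X_j-S_{j-1}\}\stackrel d=J_m:=\sum_{j=1}^m\frac{X_j}{2^j-1}. \tag{1.3}
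$$

Litvak and Adan (2002) used this to find the travel time distribution when a turn is allowed only after at most $m<n/2$ items. For the optimal route the two directions interact, and that method no longer applies.

The closest earlier work is Litvak and van Zwet (2004), cited below as LvZ. To state their results, write

$$
q=\tfrac12,\qquad (q)_k=\prod_{i=1}^k(1-q^i),\qquad b_k=\frac{(-1)^kq^{\binom k2}}{(q)_k},\qquad \lambda_r=2^{\lceil r/2\rceil}+2^{\lfloor r/2\rfloor}-2 .
$$

The largest possible value of $T_n$ is $1-\alpha_N$, where $\alpha_N=1/\lambda_N$ (LvZ, Lemma 2.1). The variable $J=\lim J_m$ has distribution function

$$
P(x)=\sum_{k\ge0}b_ke^{-(2^k-1)x}.
$$

Let $P_m$ be the distribution function of $\max_{j\le m+1}\{X_j-S_{j-1}\}/S_{m+1}$. Theorems 4.1 and 4.2 of LvZ say that

$$
P_m\big(x/(m+1)\big)\to P(x),\qquad Q_n(x/N)\to F(x):=P(x)^2 . \tag{1.4}
$$

Both limits are uniform in $x$, since $P$ is continuous. Their Theorem 5.2 gives the exact asymptotics of $P$ at zero. We need only the consequence

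$$
\log_2P(x)=-\tfrac12\psi(x)^2+\Big(\frac12+\frac1{\log 2}\Big)\log_2\frac1x+O(1),\qquad x\to0, \tag{1.5}
$$

where $\psi(x)=\log_2(1/x)+\log_2\log_2(1/x)$.

For finite $n$, LvZ express $Q_n$ as a sum of double integrals, which they evaluate for $n\le3$. Litvak (2006) went on to treat large orders with nonuniform item locations. We know of no earlier closed form for $Q_n$, no sharp rate in (1.4), and no result on how far into the tails (1.4) remains accurate.

This paper settles these three questions. Section 2 contains two preliminary bounds. Section 3 gives the closed form (Theorem 3.2), starting from a counting identity that separates the two directions. Section 4 derives the sharp rates. Section 5 determines $Q_n(t)$ asymptotically for all $t$ down to $\alpha_N$ (Theorem 5.1). In particular, for $x\to0$, the relation $Q_n(x/N)\sim P(x)^2$ holds if and only if $\log(1/x)=o(\sqrt n)$.

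Throughout, $y_+=\max(y,0)$ and $y_+^n=(y_+)^n$, and $C$ denotes a positive constant that may change from line to line.

**2. Bounds.** We first compare $F_N$ with its limit.

LEMMA 2.1. *Let $m=\lfloor N/2\rfloor$. Then $F_N\downarrow F$, and*

$$
F(x)\le F_N(x)\le F(x)\,(1-2^{1-m}/x)^{-2m},\qquad x>2^{1-m}. \tag{2.1}
$$

PROOF. Reveal $X_1,\dots,X_N$ from the two ends. At each step take the next variable from the end with the smaller revealed sum, choosing the left end in case of a tie. The successive values $Y_1,\dots,Y_N$ are independent standard exponentials, because each choice depends only on values already seen.

Let $Z_k$ be the smaller revealed sum just before step $k$. It equals the minimum in (1.1) for the variable revealed at that step. It is also a function of $Y_1,\dots,Y_{k-1}$ that does not involve $N$. Hence $G_N=\max_{k\le N}(Y_k-Z_k)$ is stochastically increasing in $N$. By (1.2) and (1.4), the limit of $F_N$ is $F$.

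Let $p_m$ be the distribution function of $J_m$. Applying (1.3) to the first $m$ and to the last $m$ variables gives $F_N\le p_m^2$. Rescaling the defining integral shows that $p_m(\theta x)\ge\theta^mp_m(x)$ for $0\le\theta\le1$. Since $\mathbb E(J-J_m)\le2^{1-m}$, Jensen's inequality gives

$$
P(x)=\mathbb E\,p_m\big(x-(J-J_m)\big)\ge p_m(x)\,\mathbb E\Big(1-\frac{J-J_m}x\Big)_+^m\ge p_m(x)(1-2^{1-m}/x)^m. \qquad\square
$$

LEMMA 2.2. *The function $\kappa(x)=xP'(x)/P(x)$ is nonincreasing, and $\kappa(x)=\psi(x)+O(1)$ as $x\to0$. Uniformly in $x>0$ and $1/2\le\theta\le2$,*

$$
\log P(\theta x)-\log P(x)=\{\kappa(x)+O(1)\}\log\theta. \tag{2.2}
$$

PROOF. By the theorem of Prékopa (1973), integrating out some variables of a log-concave function leaves a log-concave function. The variables $\log X_j$ have log-concave densities, and the set

$$
\Big\{(\xi,u):\ \log\sum_{j\le m}\frac{e^{\xi_j}}{2^j-1}\le u\Big\}
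$$

is convex. Thus $p_m(e^u)$ is log-concave in $u$, and so is its limit $P(e^u)$. It follows that $\kappa$ is nonincreasing and that

$$
\kappa(2x)\le\log_2\{P(2x)/P(x)\}\le\kappa(x).
$$

By (1.5) the middle term is $\psi(x)+O(1)$, which proves the second claim. Consequently $\kappa(x/2)-\kappa(2x)$ is bounded on $(0,\infty)$, and (2.2) follows. $\square$

**3. The exact travel time distribution.** Fix $t>0$ and put $\ell=1+2t$. Call the $j$th spacing *left-admissible* if $D_j\le t+\sum_{i<j}D_i$, and *right-admissible* if $D_j\le t+\sum_{i>j}D_i$. For $0\le m\le N$, let $A_m$ be the event that the first $m$ spacings are left-admissible and the others are right-admissible. By (1.1), $[T_n\ge1-t]=A_0\cap A_N$.

LEMMA 3.1. *For every configuration of the items,*

$$
\mathbf 1_{A_0\cap A_N}=\sum_{m=0}^N\mathbf 1_{A_m}-\sum_{j=1}^N\mathbf 1_{A_{j-1}\cup A_j}.
$$

PROOF. Let $j_0$ be the first index that is not left-admissible, or $N+1$ if there is none. Let $j_1$ be the last index that is not right-admissible, or 0 if there is none. Then $A_m$ occurs exactly when $j_1\le m<j_0$.

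We cannot have $1\le j_1<j_0\le N$, since this would give $D_{j_0}>D_{j_1}>D_{j_0}$. So the set of $m$ for which $A_m$ occurs is empty or is an interval containing 0 or $N$. If it contains both, the right-hand side is $(N+1)-N=1$. Otherwise each of the two sums equals the size of this set. $\square$

We now compute the expectation of each term. Let $H_m$ be the image, under the last coordinate, of Lebesgue measure on

$$
\{(u_1,\dots,u_m):\ u_{i-1}<u_i\le2u_{i-1}\text{ for }1\le i\le m\},\qquad u_0=t, \tag{3.1}
$$

and let $H_0$ be the unit mass at $t$. With $u_i=t+D_1+\dots+D_i$, the conditions in (3.1) say that the first $m$ spacings are left-admissible.

The Laplace transforms satisfy $\hat H_m(\theta)=\{\hat H_{m-1}(\theta)-\hat H_{m-1}(2\theta)\}/\theta$. By induction,

$$
\hat H_m(\theta)=\theta^{-m}\sum_k\beta_{m,k}e^{-2^k\theta t},\qquad\text{where}\quad \sum_k\beta_{m,k}y^k=\prod_{i=0}^{m-1}(1-q^iy).
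$$

Let $\mu_m$ be the measure on $[0,\infty)$ with distribution function $\xi^m/m!$, so that $\mu_0$ is the unit mass at 0. Inverting the transform gives

$$
H_m=\sum_k\beta_{m,k}\,\mu_m(\,\cdot-2^kt). \tag{3.2}
$$

Two applications of the finite $q$-binomial theorem [Gasper and Rahman (1990)] give, for all $m,k\ge0$,

$$
\beta_{m,k}=b_k\prod_{i=0}^{k-1}(1-q^{m-i})=\sum_{i=0}^kw_{k,i}\,q^{im},\qquad w_{k,i}=\frac{b_{k-i}}{(q)_i}. \tag{3.3}
$$

The second equality uses $\binom k2+\binom i2-i(k-1)=\binom{k-i}2$.

Put $V_k(z)=\sum_m\beta_{m,k}z^m$. The recursion $\beta_{m+1,k+1}=\beta_{m,k+1}-q^m\beta_{m,k}$ shows that

$$
(1-z)V_{k+1}(z)=-zV_k(qz),\qquad V_k(z)=\frac{(-z)^kq^{\binom k2}}{\prod_{i=0}^k(1-q^iz)}. \tag{3.4}
$$

Let $B_{k,l}$ be the coefficient of $z^N$ in $(1-z)V_k(z)V_l(z)$. Explicitly,

$$
B_{k,l}=(-1)^{k+l}q^{\binom k2+\binom l2}\,h_{N-k-l}(1,q,\dots,q^k,q,\dots,q^l), \tag{3.5}
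$$

where $h_r$ is the sum of all monomials of degree $r$ in the $k+l+1$ listed arguments, and $h_r=0$ for $r<0$. Finally, put

$$
\gamma_{k,l}=2^k+2^l-2,\qquad e_{k,l}=(1-\gamma_{k,l}t)_+^n,\qquad \nu=n!\sum_{m=0}^nH_m\otimes H_{n-m}.
$$

The spacings have density $n!$ on the simplex. Hence $\mathbb P(A_m)$ is $n!$ times the density of $H_m*H_{N-m}$ at $\ell$, and (3.2) gives

$$
\mathbb P(A_m)=\sum_{k,l}\beta_{m,k}\beta_{N-m,l}\,e_{k,l}.
$$

Now write $u=t+\sum_{i<j}D_i$ and $v=t+\sum_{i>j}D_i$. The event $A_{j-1}\cup A_j$ says that the spacings before the $j$th are left-admissible, those after it are right-admissible, and $0\le \ell-u-v\le\max(u,v)$. With

$$
K=\{(u,v):\ 2u+v<\ell,\ u+2v<\ell\},
$$

we therefore have

$$
\sum_{j=1}^N\mathbb P(A_{j-1}\cup A_j)=\nu\{u+v\le\ell\}-\nu(K)=\sum_{m=0}^n\sum_{k,l}\beta_{m,k}\beta_{n-m,l}\,e_{k,l}-\nu(K).
$$

Lemma 3.1 now yields

$$
Q_n(t)=\sum_{k,l\ge0}B_{k,l}\,e_{k,l}+\nu(K). \tag{3.6}
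$$

It remains to evaluate $\nu(K)$. Write $\langle y,y'\rangle=(y^n-y'^{\,n})/(y-y')$, read as $ny^{n-1}$ when $y=y'$. For given $i,j,k,l$, set $\delta=(1-\lambda_{2k+1}t)_+$ and $a=q^j(2^k-2^l)t$, and define

$$
y_0=a+\frac{q^i+q^j}3\,\delta,\qquad y_1=a+q^j\delta,\qquad y_2=a+\frac{q^j}2\,\delta,
$$

$$
\tau_{k,l}^{i,j}=\frac{q^j\delta}6\,\big\{4\langle y_0,y_1\rangle-\langle y_0,y_2\rangle\big\}.
$$

THEOREM 3.2. *For all $n\ge1$ and $t>0$,*

$$
\begin{aligned}
\mathbb P(T_n\ge1-t)={}&\sum_{k\ge0}\big\{B_{k,k}(1-\lambda_{2k}t)_+^n+B_{k+1,k}(1-\lambda_{2k+1}t)_+^n\big\}\\
&-\sum_{k\ge l\ge0}(2-\mathbf 1_{[k=l]})\sum_{i=0}^k\sum_{j=0}^lw_{k,i}\,w_{l,j}\,\tau_{k,l}^{i,j}.
\end{aligned} \tag{3.7}
$$

*Only the finitely many $k$ with $\lambda_{2k}t<1$ contribute. In particular, $Q_n$ is piecewise polynomial, with breakpoints among $1/\lambda_1,\dots,1/\lambda_N$.*

PROOF. By (3.2), $\nu=\sum_{k,l}\nu_{k,l}$, where the signed measure $\nu_{k,l}$ lives on the quadrant

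$$
\xi:=u-2^kt\ge0,\qquad \eta:=v-2^lt\ge0 .
$$

By (3.3), its distribution function there is

$$
\sum_{m=0}^n\binom nm\beta_{m,k}\beta_{n-m,l}\,\xi^m\eta^{n-m}=\sum_{i,j}w_{k,i}w_{l,j}\,(q^i\xi+q^j\eta)^n. \tag{3.8}
$$

By symmetry, $\nu(K)=\sum_{k\ge l}(2-\mathbf 1_{[k=l]})\nu_{k,l}(K)$. For $k\ge l$ we write $K$ as the half-plane $\{2u+v<\ell\}$ minus the wedge $\Delta=\{2u+v<\ell\le u+2v\}$.

For the half-plane, the first identity in (3.4) gives

$$
\nu_{k,l}\{2u+v<\ell\}=\sum_mq^m\beta_{m,k}\beta_{n-m,l}\,e_{k+1,l}=-B_{k+1,l}\,e_{k+1,l}.
$$

In (3.6), these contributions cancel all terms with $|k-l|\ge2$ and half of those with $|k-l|=1$. What is left is the first line of (3.7).

On $\Delta$ we have $u<\ell/3<v$. So $\Delta$ misses the quadrant unless $\ell-3\cdot2^kt>0$. In that case this number equals $\delta$, and $\eta>0$ on $\Delta$ because $l\le k$. The section of $\Delta$ at height $v>\ell/3$ is $\ell-2v\le u<(\ell-v)/2$. Put $\Lambda(u,v)=q^i\xi+q^j\eta$. The measure with distribution function $\Lambda^n$ gives $\Delta$ the mass

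$$
\int_{\ell/3}^{\ell/3+2\delta/3}nq^j\Lambda\Big(\frac{\ell-v}2,v\Big)^{n-1}dv-\int_{\ell/3}^{\ell/3+\delta/6}nq^j\Lambda(\ell-2v,v)^{n-1}dv .
$$

The function $\Lambda$ runs linearly from $y_0$ to $y_1$ in the first integral, and from $y_0$ to $y_2$ in the second. The mass is therefore $\tau^{i,j}_{k,l}$, and (3.8) gives the second line of (3.7). The last assertion follows because $Q_n$ vanishes below $1/\lambda_N$. $\square$

For $t\ge1/2$ only $k=0$ contributes, and we obtain

$$
\mathbb P(T_n\le y)=\{4-3(2/3)^n\}\,y^n,\qquad 0\le y\le1/2 .
$$

For $n\le3$, (3.7) agrees with the formulas of LvZ. For $n=4$ and $t\ge1/10$, with $\delta=(1-4t)_+$, it reads

$$
Q_4(t)=1-\tfrac{92}{27}(1-t)_+^4+\tfrac{13}4(1-2t)_+^4-\tfrac{155}{108}\delta^4+\tfrac{28}9t\delta^3+2t^2\delta^2+\tfrac58(1-6t)_+^4 .
$$

On $[1/10,1/6]$ this reduces to $\frac7{216}(10t-1)^4$.

**4. Limiting results.** Up to an exponentially small remainder, the exact law has a much simpler form. All series in this section converge absolutely, since $|b_k|\le C2^{-\binom k2}$.

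THEOREM 4.1. *For all $n\ge1$ and $t>0$,*

$$
Q_n(t)=\sum_{k,l\ge0}b_kb_l(1-\gamma_{k,l}t)_+^n+3\Big(\frac23\Big)^n\sum_{k,l\ge0}b_kb_l\Big(1-t-\frac32\gamma_{k,l}t\Big)_+^n+R_n(t). \tag{4.1}
$$

*Here $|R_n(t)|\le Cn2^{-n}(1-t)_+^n$, the total variation of $R_n$ is at most $Cn2^{-n}$, and $C$ is an absolute constant.*

PROOF. For a function $f$ on $(0,\infty)$ that vanishes on $[1,\infty)$, let $\|f\|$ be its total variation plus $\sup_{0<t<1}|f(t)|/(1-t)^n$. If $f$ is nonincreasing and $0\le f\le c(1-t)_+^n$, then $\|f\|\le2c$. We must show that $\|R_n\|=O(n2^{-n})$. The product formula in (3.3) gives

$$
0\le1-\beta_{m,k}/b_k\le\min(1,2^{k-m}). \tag{4.2}
$$

Consider first the sum in (3.6). For each $k$, the sequence $m\mapsto\beta_{m,k}/b_k$ is the distribution function of a nonnegative integer variable $\Theta_k$. Its generating function is $(1-z)V_k(z)/b_k$. Hence $B_{k,l}=b_kb_l\,\mathbb P(\Theta_k+\Theta_l'\le N)$, with independent summands. By (4.2),

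$$
\mathbb P(\Theta_k+\Theta'_l>N)\le\sum_{m=0}^{N+1}\mathbb P(\Theta_k\ge m)\,\mathbb P(\Theta_l'\ge N+1-m)\le Cn2^{k+l-n}.
$$

Also $B_{0,0}=1$, and $\|e_{k,l}\|\le2$ for $(k,l)\ne(0,0)$. So replacing every $B_{k,l}$ by $b_kb_l$ costs $O(n2^{-n})$ in norm.

Next consider $\nu(K)$. Put $r=1-\gamma_{k+1,l}t$ and $s=1-\gamma_{k,l+1}t$, both of which are at most $1-t$. Then $\nu_{k,l}(K)=\sum_m\beta_{m,k}\beta_{n-m,l}W_m$, where

$$
W_m=n!\,(\mu_m\otimes\mu_{n-m})\{2\xi+\eta<r,\ \xi+2\eta<s\}\le\min(q^mr_+^n,\ q^{n-m}s_+^n).
$$

Each $W_m$ is nonincreasing in $t$. By (4.2), replacing $\beta_{m,k}\beta_{n-m,l}$ by $b_kb_l$ costs at most $2|b_kb_l|(2^k+2^l)2^{-n}$ in norm. Summed over $m,k,l$, this is again $O(n2^{-n})$.

The sum $W=\sum_mW_m$ is the mass of $\{2\xi+\eta<r,\ \xi+2\eta<s\}$ under the measure with distribution function $(\xi+\eta)^n$. There are two cases.

Suppose that $s\le2r$ and $r\le2s$, which holds on an interval $0<t\le t_0$. The axis $\eta=0$ contributes $(r/2)^n$. Integrating $n(\xi+\eta)^{n-1}d\eta$ along the two boundary segments and adding this contribution, we find

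$$
W=3\Big(\frac{r+s}3\Big)^n-\Big(\frac r2\Big)^n-\Big(\frac s2\Big)^n .
$$

For $t>t_0$ one constraint implies the other, and $W=(2-2^{-n})\min(r,s)_+^n$. In this case both $\min(r,s)$ and $(r+s)/3$ are at most $(1-t)_+/2$.

Thus $W-3\{(r+s)/3\}_+^n$ is continuous, and on each of the two intervals it is a sum of two monotone functions bounded in modulus by $3\cdot2^{-n}(1-t)_+^n$. Its norm is $O(2^{-n})$, uniformly in $k$ and $l$. Since $(r+s)/3=\frac23(1-t-\frac32\gamma_{k,l}t)$, the theorem follows. $\square$

Let $M$ have the limiting distribution function $F(x)=\sum_{k,l}b_kb_le^{-\gamma_{k,l}x}$.

COROLLARY 4.2. *Uniformly in $x>0$,*

$$
F_N(x)=F(x)+3(2/3)^ne^{-x}F(3x/2)+O(n2^{-n}e^{-x}).
$$

*For each real $p>0$,*

$$
\frac{\Gamma(N+p)}{\Gamma(N)}\,\mathbb E(1-T_n)^p=\mathbb EM^p-3\Big(\frac23\Big)^n\int_0^\infty px^{p-1}e^{-x}F(3x/2)\,dx+O(n2^{-n}).
$$

PROOF. Insert (4.1) in (1.2) and use $\mathbb E(1-y/S_N)_+^n=e^{-y}$. The left-hand side of the second formula equals $\mathbb EG_N^p=\int_0^\infty px^{p-1}(1-F_N(x))\,dx$. $\square$

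For $p=1$ this gives

$$
(n+1)\,\mathbb E(1-T_n)=\mathbb EM-c_*(2/3)^n+O(n2^{-n}),\qquad c_*=\sum_{k,l}\frac{6\,b_kb_l}{3\gamma_{k,l}+2}\approx0.884 .
$$

LvZ computed $\mathbb EM\approx2.1578$ and proposed the approximation $\mathbb ET_n\approx1-\mathbb EM/(n+1)$. Its error is therefore exponentially small. By Lemma 2.1 it is also a lower bound for every $n$.

The distribution function converges more slowly. Define polynomials $\chi_j$ by

$$
\sum_{j\ge0}\chi_j(y)z^j=\exp\Big\{\sum_{j\ge1}z^j\Big(\frac{y^j}j-\frac{y^{j+1}}{j+1}\Big)\Big\}.
$$

Let $f_j(x)$ be obtained from $\chi_j(y)$ by replacing each power $y^p$ with $(-x)^pF^{(p)}(x)$. Thus $f_0=F$ and $f_1=-\frac12(x^2F')'$.

COROLLARY 4.3. *For every $r\ge1$,*

$$
Q_n(x/N)=\sum_{j=0}^{r-1}N^{-j}f_j(x)+O(N^{-r}),
$$

*both uniformly and in total variation. The Kolmogorov and total variation distances between $N(1-T_n)$ and $M$ are asymptotic to*

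$$
\frac1{2N}\max_{x>0}|(x^2F')'|\qquad\text{and}\qquad\frac1{4N}\int_0^\infty|(x^2F')''|\,dx,
$$

*respectively, and both constants are positive.*

PROOF. The function $(1-y/N)_+^{N-1}-e^{-y}\sum_{j<r}N^{-j}\chi_j(y)$ vanishes at 0. By Taylor's formula its derivative is $O(N^{-r}(1+y)^{2r}e^{-y})$ for $y\le N^{1/4}$. For larger $y$ the derivative is $O(e^{-y/2})$. The total variation is therefore $O(N^{-r})$.

The substitution $y=\gamma_{k,l}x$ does not increase the total variation. Multiply by $b_kb_l$, sum over $k$ and $l$, and apply (4.1). The constants are positive because $x^2F'(x)$ tends to 0 at both ends of $(0,\infty)$ without vanishing identically. $\square$

Theorem 4.1 also covers all unusually short travel times. In the first sum of (4.1), the terms with $\gamma_{k,l}=1$ add up to $-4(1-t)^n$, and those with $\gamma_{k,l}\ge2$ are $O((1-t)^{2n})$ in total. Hence

$$
\mathbb P(T_n<1-t)\sim4(1-t)^n\qquad\text{whenever } t<1\text{ and }nt\to\infty. \tag{4.3}
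$$

**5. Asymptotic behavior for long travel times.** For very small $t$, the probability $Q_n(t)$ is far smaller than the bound on the remainder in (4.1), so another method is required. The relevant parameter is

$$
\omega=n2^{-n/2}/t .
$$

Let $\Phi$ be the standard normal distribution function, and put $\phi(x)=e^{-x}P(x)$. Let

$$
\mathcal R=\{(u,v):\ u\le\tfrac12,\ v\le\tfrac12,\ u+2v\ge1,\ 2u+v\ge1\},
$$

the quadrilateral with vertices $(\frac13,\frac13)$, $(\frac12,\frac14)$, $(\frac12,\frac12)$ and $(\frac14,\frac12)$. Define

$$
\Psi_n(\omega)=\sum_{d\in\mathbb Z+n/2}2^{d^2}\iint_{(\omega/2)\mathcal R}\phi(2^{-d}u)\,\phi(2^dv)\,du\,dv .
$$

The series converges locally uniformly, since $\phi(x)\le e^{-x}$. So $\Psi_n$ is positive and continuous on $(0,\infty)$. It depends only on the parity of $n$.

THEOREM 5.1. *Let $n\to\infty$ and $t=t_n\in(\alpha_N,1]$.*

(i) *If $\omega\to0$, then with $L=n-2\log_2(n/t)$,*

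$$
\mathbb P(T_n\ge1-t)\sim(n/L)^{n+1/2}\,e^{L-n}\,P(tL)^2 .
$$

(ii) *If $\omega$ stays in a compact subset of $(0,\infty)$, then*

$$
\mathbb P(T_n\ge1-t)\sim\sqrt{\frac2{\pi n}}\;2^{n(n+6)/4}\,t^n\,\Psi_n(\omega).
$$

(iii) *If $\omega\to\infty$, then*

$$
\mathbb P(T_n\ge1-t)\sim2^{n(n+6)/4}(t-\alpha_N)^n\times
\begin{cases}
3\sqrt{2/(\pi n)},& n\text{ even},\\[2pt]
2^{1/4}\big\{2\Phi\big(\sqrt n\,\alpha_N/(3t)\big)-1\big\},& n\text{ odd}.
\end{cases}
$$

Every sequence $t_n$ has a subsequence of one of these three types, so the theorem covers the whole support.

PROOF OF (i). Note that $L=2\log_2(1/\omega)\to\infty$ and $L\le n$. Put $x=tL$. Conditionally on $G_N\le x$, the sum $S_N$ has the continuous density

$$
f(y)=\frac{y^ne^{-y}}{n!}\,\frac{Q_n(x/y)}{F_N(x)},\qquad y>0. \tag{5.1}
$$

Since $g$ is convex, $f$ is log-concave by Prékopa's theorem. We shall prove a local limit theorem for $f$ at $y=L$.

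We first claim that

$$
N-2\kappa(x)=L+O(\log L). \tag{5.2}
$$

By definition, $n-L=2\log_2(nL/x)$. If $L\le n/2$, then $\log(1/x)$ is of exact order $n$, and Lemma 2.2 gives $\kappa(x)=\log_2(n/x)+O(1)$. If $L>n/2$, then $2^{-n}\le x\le n$, and the lemma gives $\kappa(x)=\log_2(1/x)+O(\log n)$. In both cases (5.2) follows.

Homogeneity of $g$ gives, for $\theta>0$,

$$
\mathbb E\big[e^{-(\theta-1)S_N}\,\big|\,G_N\le x\big]=\theta^{-N}F_N(\theta x)/F_N(x).
$$

Take $\theta=1+h/\sqrt L$, with $h$ a fixed real number. Because $n2^{-n/2}/x=\omega/L\to0$, the bound (2.1) allows us to replace $F_N$ by $P^2$. Then (2.2) and (5.2) give

$$
\log\mathbb E\big[e^{-h(S_N-L)/\sqrt L}\,\big|\,G_N\le x\big]=h\sqrt L-\{L+O(\log L)\}\log\theta+o(1)\to\frac{h^2}2 .
$$

So the conditional law of $(S_N-L)/\sqrt L$ tends to the standard normal law. Log-concave densities that converge in distribution to a continuous density converge uniformly [Cule and Samworth (2010), Proposition 2]. Hence $f(L)\sim(2\pi L)^{-1/2}$. Now (i) follows from (5.1), the relation $F_N(x)\sim P(x)^2$ and Stirling's formula. $\square$

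PROOF OF (ii) AND (iii). Here $\omega$ is bounded away from 0, so $t\to0$ and $\ell\to1$.

*Step 1: a formula with positive terms.* Following Section 3 of LvZ, we single out the spacing that contains the point $1/2$. Before it, left-admissibility implies right-admissibility. After it, the converse holds. The spacing itself must satisfy $\ell-u-v\le\min(u,v)$. Thus $Q_n(t)=\nu(\ell\mathcal R)$. The terms $m=0$ and $m=n$ of $\nu$ do not contribute, since $t<\ell/4$.

In (3.1) substitute $u_j=2^jt(1-y_1-\dots-y_j)$, and put $\rho=1-y_1-\dots-y_m$. The Jacobian is $2^{\binom{m+1}2}t^m$, and the constraints become

$$
y_j\ge0,\qquad y_j-\sum_{i>j}y_i<\rho,\qquad 1\le j\le m .
$$

For fixed $\rho\in(0,1)$, the conditions $y_j\ge0$ define a simplex of volume $(1-\rho)^{m-1}/(m-1)!$. The other conditions hold on a fraction $\zeta_m(\rho)=P_{m-1}(\rho/(1-\rho))$ of it. By (1.4), as $m\to\infty$,

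$$
\zeta_m(\rho)=P\big(m\rho/(1-\rho)\big)+o(1)\qquad\text{uniformly in }\rho. \tag{5.3}
$$

Write $m=n/2+d$, $m'=n/2-d$ and $\sigma=\ell\omega/n$. Since $\binom{m+1}2+\binom{m'+1}2=n(n+2)/4+d^2$, we obtain

$$
Q_n(t)=2^{n(n+2)/4}\,t^n\sum_{m=1}^{n-1}2^{d^2}\binom nmI_d, \tag{5.4}
$$

where

$$
I_d=\iint mm'(1-\rho)^{m-1}(1-\rho')^{m'-1}\zeta_m(\rho)\,\zeta_{m'}(\rho')\,d\rho\,d\rho' .
$$

The integral extends over those $(\rho,\rho')\in(0,1)^2$ for which $(2^d\rho,2^{-d}\rho')\in\sigma\mathcal R$. By symmetry, $I_d=I_{-d}$.

Put $\varepsilon=\ell/\{(\lambda_N+2)t\}$. Then $\varepsilon=\sigma/3$ for even $n$, and $\varepsilon=2^{-3/2}\sigma$ for odd $n$. Moreover $t(1-\varepsilon)=(t-\alpha_N)\lambda_N/(\lambda_N+2)$. Therefore

$$
0<\varepsilon<1,\qquad n\varepsilon\ge\omega/3,\qquad \varepsilon\sim\alpha_N/t,\qquad t^n(1-\varepsilon)^n\sim(t-\alpha_N)^n. \tag{5.5}
$$

*Step 2: the terms with $|d|\ge1$.* Let $d\ge1$. The minimum of $2^{-d}u+2^dv$ over $\mathcal R$ is attained at $(\frac12,\frac14)$. So on the domain of $I_d$,

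$$
\frac{\rho+\rho'}2\ge\frac\sigma2\,(2^{-d-1}+2^{d-2})\ge(1+2^{d-4})\,\varepsilon .
$$

For odd $n$ the last step uses $d\ge3/2$. In particular, the domain is empty unless $d=O(\log n)$. For such $d$ and large $n$, the arithmetic–geometric mean inequality and Bernoulli's inequality give

$$
(1-\rho)^{m-1}(1-\rho')^{m'-1}\le(1-\varepsilon)^{(1+2^{d-4})(n-2d-2)}\le(1-\varepsilon)^{n(1+2^{d-5})}.
$$

The domain has area at most $\sigma^2$. Hence

$$
I_d\le C\omega^2(1-\varepsilon)^n\exp\{-2^{|d|}\omega/96\},\qquad|d|\ge1. \tag{5.6}
$$

*Step 3: proof of* (ii). By passing to subsequences, we may assume that $\omega$ converges and that the parity of $n$ is fixed. For fixed $d$, substitute $\rho=2^{1-d}u/n$ and $\rho'=2^{1+d}v/n$. By (5.3), $I_d$ differs by $o(1)$ from the corresponding integral in $\Psi_n(\omega)$. The ratio of $\binom nm$ to $2^n\sqrt{2/(\pi n)}$ is bounded, and it tends to 1 for fixed $d$. The bound (5.6) justifies dominated convergence in (5.4), and (ii) follows.

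*Step 4: proof of* (iii). Let $\omega\to\infty$. By (5.6), $\sum_{|d|\ge1}2^{d^2}I_d=o((1-\varepsilon)^n)$. For $|d|\le1/2$, both $m\rho$ and $m'\rho'$ tend to infinity uniformly on the domain. By (5.3) we may then replace $\zeta_m\zeta_{m'}$ by 1.

Suppose $n=2m$ is even. The substitution $\rho=\varepsilon+(1-\varepsilon)\xi/m$, $\rho'=\varepsilon+(1-\varepsilon)\eta/m$ gives

$$
I_0\sim(1-\varepsilon)^n\iint\{(1-\xi/m)(1-\eta/m)\}^{m-1}\,d\xi\,d\eta .
$$

The domain is the part of the cone $\{\xi+2\eta\ge0,\ 2\xi+\eta\ge0\}$ where $\xi,\eta\le m\min\{1,\varepsilon/(2-2\varepsilon)\}$. This upper limit tends to infinity, and the integrand is at most $e^{-(\xi+\eta)/2}$. So the integral tends to the integral of $e^{-\xi-\eta}$ over the cone, which is 3. Together with (5.4) and (5.5), this proves (iii) for even $n$.

Suppose $n=2m-1$ is odd, and write $\rho=\varepsilon-z$. The domain of $I_{1/2}$ is given by $0\le z\le\varepsilon/2$, $\max(\varepsilon+z,4z)\le\rho'\le2\varepsilon$ and $\rho'<1$. Integrating over $\rho'$,

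$$
I_{1/2}\sim\int_0^{\varepsilon/2}m(1-\varepsilon+z)^{m-1}\Big\{\big(1-\max(\varepsilon+z,4z)\big)_+^{m-1}-(1-2\varepsilon)_+^{m-1}\Big\}\,dz .
$$

The subtracted term contributes at most $(1-2\varepsilon)_+^{m-1}\le2(1-\varepsilon)^n$. In the first term, the range $z\ge\varepsilon/3$ contributes at most

$$
\int_{\varepsilon/3}^\infty m\Big(1-\frac\varepsilon2-\frac{3z}2\Big)_+^{n-1}dz\le(1-\varepsilon)^n,
$$

by the arithmetic–geometric mean inequality. The range $z\le\varepsilon/3$ contributes

$$
m(1-\varepsilon)^n\int_0^{\varepsilon/(3-3\varepsilon)}(1-y^2)_+^{m-1}dy\sim(1-\varepsilon)^n\sqrt{\frac{\pi n}2}\,\Big\{\Phi\Big(\frac{\sqrt n\,\varepsilon}{3(1-\varepsilon)}\Big)-\frac12\Big\}.
$$

The factor multiplying $(1-\varepsilon)^n$ has order $\min(n\varepsilon,\sqrt n)$, which tends to infinity. So this last contribution dominates all the others.

Finally, we may replace the argument of $\Phi$ by $\sqrt n\,\alpha_N/(3t)$. Indeed, along subsequences, either $\varepsilon\to0$ and the two arguments are asymptotically equal, or both tend to infinity. Inserting the two terms $d=\pm1/2$ in (5.4) and using (5.5) completes the proof. $\square$

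We can now say exactly when the limit law (1.4) has small relative error.

COROLLARY 5.2. *As $n\to\infty$,*

$$
\sup_{x>0}\left|\frac{\mathbb P\big((n+1)(1-T_n)\le x\big)}{P(x)^2}-\exp\Big\{-\frac2n\big(\log_2(1/x)\big)_+^2\Big\}\right|\to0 .
$$

PROOF. For $x\ge1$ this follows from (1.4). It is therefore enough to treat sequences $x=x_n<1$ for which $\log_2(1/x)/\sqrt n\to a\in[0,\infty]$. By Lemma 2.2, $\kappa(x)/\sqrt n\to a$ as well.

If $a<\infty$, apply Theorem 5.1(i) with $t=x/N$. Then $(n-L)/\sqrt n\to2a$, so $(n/L)^{n+1/2}e^{L-n}\to e^{2a^2}$. By (2.2), $P(xL/N)^2/P(x)^2\to e^{-4a^2}$. The ratio in the statement thus tends to $e^{-2a^2}$.

If $a=\infty$, we may assume that $x>N\alpha_N$, since otherwise the probability is zero. Put $\theta=1-n^{-1/2}$. For large $n$, (1.2), (2.1) and the monotonicity of $\kappa$ give

$$
Q_n(x/N)\,\mathbb P(S_N\le\theta N)\le F_N(\theta x)\le CP(\theta x)^2\le C\,\theta^{2\kappa(x)}P(x)^2 .
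$$

Here $\mathbb P(S_N\le\theta N)\to\Phi(-1)>0$ and $\theta^{2\kappa(x)}\to0$. So the ratio tends to 0. $\square$
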